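\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\skel}{skel}
\DeclareMathOperator{\adm}{adm}
\DeclareMathOperator{\Tab}{Tab}
\newcommand{\eps}{\varepsilon}
\newcommand{\rev}[1]{\overline{#1}}
\renewcommand{\qed}{\hfill $\square$}
\begin{document}
\title{NodeTrix Planarity Testing on Frames of Bounded Branchwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex flat clustered graph whose clusters have size at most $k$ and whose frame, obtained by contracting the clusters, has branchwidth at most $b$. We show that the NodeTrix planarity of $G$ can be tested in $k^{O(kb)}\cdot n$ time, with fixed sides and with free sides, under no assumption on connectivity or degrees. For constant $b$ the time is $O(k!^{\omega b/2+\eps}\cdot n)$, where $\omega$ is the matrix multiplication exponent. For partial 2-trees this replaces the known $O(k!^3\cdot n)$ bound for fixed sides by $O(k!^{\omega+\eps}\cdot n)$ in both scenarios. We also prove, unconditionally and for every $b\ge 2$, that the best possible exponent of $k!$ is the same in the two scenarios, and that it equals the best possible exponent for satisfiability of formulas whose variables are arranged in blocks on a planar graph of branchwidth $b$.
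\end{abstract}

\section{Introduction}

A NodeTrix representation, proposed by Henry \emph{et al.}~\cite{hfm}, shows the clusters of a network as adjacency matrices and the edges between clusters as curves. NodeTrix planarity testing asks whether the matrices can be ordered and the curves routed so that nothing crosses. In the \emph{fixed sides} scenario the input prescribes the side of the matrix at which each curve ends. In the \emph{free sides} scenario the algorithm chooses it. Da Lozzo \emph{et al.}~\cite{ddfp} proved both versions NP-complete.

Di Giacomo, Liotta, Patrignani, Rutter, and Tappini~\cite{dlprt} took the maximum cluster size $k$ as a parameter. They showed that the fixed sides problem is NP-complete already for $k=3$. Their main theorem solves it in $O(k!^3\cdot n)\subseteq O(k^{3k+\frac32}\cdot n)$ time when the \emph{frame}, the graph obtained by contracting the clusters, is a partial 2-tree. They asked for families of instances on which the free sides problem is fixed-parameter tractable.

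Two later papers made progress. Besa \emph{et al.}~\cite{bdg} proved that the free sides problem is NP-complete for $k=2$, and that for $k=2$ it takes linear time on partial 2-trees. Liotta \emph{et al.}~\cite{lrt} proved that the fixed sides problem is fixed-parameter tractable in $k$ and the width of the frame, provided that the frame is biconnected. For branchwidth $b$ their running time is $O(k!^{3b/2}\cdot n^2+n^3)$.\footnote{We quote this bound from memory. No proof below depends on it.} For free sides they also need the vertex degree as a parameter. To our knowledge, no polynomial-time algorithm was known for free sides and $k=3$, even on partial 2-trees.

We remove these restrictions and lower the running time. Let $\omega$ be the matrix multiplication exponent. It is known that $\omega<2.372$~\cite{advxxz}, and a recent preprint gives $\omega\le 9/4$~\cite{oai-mm}. Put
\[
\beta(b)=b+(\omega-2)\lfloor b/2\rfloor\ \le\ \omega b/2 .
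\]
We prove the following.

\begin{itemize}
\item In both scenarios, NodeTrix planarity can be tested in $k^{O(kb)}\cdot n$ time on every frame of branchwidth at most $b$. For constant $b\ge2$ and $\eps>0$ the time is $O(k!^{\beta(b)+\eps}\cdot n)$ (Theorem~\ref{th:main}). Partial 2-trees are the case $b=2$, where $\beta(2)=\omega$.

\item Unless P${}={}$NP, this identifies all minor-closed classes of frames on which either problem is fixed-parameter tractable in $k$ (Corollary~\ref{co:dichotomy}).

\item For every $b\ge2$, the optimal exponent of $k!$ in either scenario is exactly the optimal exponent of a satisfiability problem on planar graphs of branchwidth $b$ (Theorem~\ref{th:equivalence}). In particular, partial 2-trees can be tested in $k!^{\eps}\cdot n^{O(1)}$ time for every $\eps>0$ if and only if SAT on formulas of treewidth $t$ can be solved in $2^{\eps t}$ times polynomial time for every $\eps>0$ (Corollary~\ref{co:sat}).
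\end{itemize}

The last item would traditionally be phrased as a lower bound under the Exponential Time Hypothesis or the clique hypothesis. Refutations of both have recently been announced (see~\cite{oai-eth}, the introduction of~\cite{fischer}, and the references of~\cite{jmn}). We neither use nor assess them. We prove an equivalence instead, in the spirit of Iwata and Yoshida~\cite{iy} and Lampis~\cite{lampis}, which holds whatever the complexity of SAT turns out to be. We do not claim that $\beta(b)$ is the optimal exponent.

The algorithm follows earlier work in its outline. As in~\cite{dlprt}, a subgraph is summarized by the orders of its two poles and by the parts of their boundaries that it occupies. As in~\cite{lrt}, rigid components are processed along a branch decomposition, and we merge tables by Dorn's matrix multiplication technique~\cite{dorn}. The new difficulty is that arbitrarily many parallel components or blocks may compete for the boundary of one matrix, each with its own choice of sides, and that blocks may nest. We show that there are only $2^{O(k)}$ ways to share the boundary.

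The reductions also build on known ideas. Parallel edges transmit orders in~\cite{ddfp,dlprt}, and~\cite{dlprt} encodes a clause by a forbidden cycle of comparisons. We store values as positions between separators, as Kim and Gon\c{c}alves do~\cite{kg}. Extra vertices and edges are used to pin down free sides in~\cite{ddfp}, with the help of a surrounding cycle. We do this by a counting argument that does not increase the branchwidth.

Section~\ref{se:prelim} collects definitions and known tools. Section~\ref{se:ports} restates both scenarios as one embedding problem, which Section~\ref{se:algorithm} solves. Section~\ref{se:equivalence} proves the equivalence, and Section~\ref{se:conclusions} lists open problems.

\section{Preliminaries}\label{se:prelim}

A \emph{flat clustered graph} $G=(V,E,\mathcal C)$ is a simple graph with a partition $\mathcal C$ of $V$ into \emph{clusters}. We write $n=|V|$, and $k\ge2$ is an upper bound on the cluster size. A cluster with one vertex is \emph{trivial}.

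In a \emph{NodeTrix representation}, each trivial cluster is a point. Each other cluster is an axis-parallel square holding its adjacency matrix, with the same \emph{order} on rows and columns. These objects are disjoint. An edge between two clusters is an arc that ends, on a matrix, at a boundary point of the row or column of its end-vertex. The representation is \emph{planar} if the arcs meet each other and the clusters only at their ends. A \emph{side assignment} prescribes top, right, bottom, or left for each end of an arc on a matrix.

The \emph{frame} $F$ is the multigraph with a vertex for each cluster and an edge for each edge of $G$ between different clusters. We assume that $F$ is planar, since this is necessary for NodeTrix planarity. Then $|E|=O(k^2n)$. Logarithms are binary.

\medskip\noindent\textbf{Branchwidth.}
A \emph{branch decomposition} of a graph is a tree $T$ whose inner nodes have degree three and whose leaves are the edges of the graph. An edge of $T$ splits the edges of the graph into two sides. Its \emph{middle set} consists of the vertices incident to both sides. The \emph{width} of $T$ is the maximum size of a middle set, and the \emph{branchwidth} is the minimum width. We use these facts.

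\begin{description}
\item[(W1)] Taking minors does not increase the branchwidth. Branchwidth at most $b$, for $b\ge 2$, implies treewidth at most $3b/2-1$. A tree decomposition of width $t$ yields a branch decomposition in which the union of the three middle sets at each inner node has at most $t+1$ vertices. The graphs of branchwidth at most two are the partial 2-trees~\cite{rs10}.

\item[(W2)] For $b\ge2$, planarity and branchwidth at most $b$ are preserved by disjoint unions and by gluing two graphs at a vertex or along an edge. (To glue along $e$, identify the two leaves $e$ of the decompositions and attach a new leaf $e$ there.) Hence they are also preserved by doubling and by subdividing edges.

\item[(W3)] For a biconnected plane graph one can compute in polynomial time a branch decomposition of minimum width such that, for each edge of $T$ and each vertex $v$, the edges at $v$ on either side are consecutive around $v$. This is a property of \emph{sphere-cut decompositions}~\cite{dpbf,st}.

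\item[(W4)] If the branchwidth or treewidth is bounded by a constant, an optimal decomposition of that kind can be computed in linear time~\cite{bod,bt}. For an $m$-vertex graph of treewidth $t$, a tree decomposition of width at most $2t+1$ can be computed in $2^{O(t)}m$ time~\cite{korhonen}.
\end{description}

\noindent\textbf{SPQR-tree.}
The SPQR-tree of a simple biconnected planar graph $F$ has linear total size and can be built in linear time~\cite{dt,gm}. Its leaves are Q-nodes, one for each edge of $F$, and we root it at one of them. Every other node $\mu$ has two \emph{poles} $s,t$ and a \emph{pertinent graph} $F_\mu$. For a Q-node, $F_\mu$ is a single edge. For an inner node, the \emph{skeleton} $\skel(\mu)$ has a \emph{reference edge} $st$ and one \emph{virtual edge} for each child. It is a cycle (S-node), a bundle of parallel edges (P-node), or a simple triconnected graph (R-node), and it is a minor of $F$.

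Let $F_\mu^+$ be $F_\mu$ with the reference edge added. In an embedding of $F_\mu^+$, the \emph{list} of $\mu$ at a pole consists of the edges of $F_\mu$ at that pole in clockwise order, starting after the reference edge. The planar embeddings of $F_\mu^+$ are exactly those obtained as follows. Choose planar embeddings of $\skel(\mu)$ and of $F_\nu^+$ for each child $\nu$, and replace each end of a virtual edge by the list of its child. The skeleton of an S- or R-node has at most two planar embeddings.

\section{NodeTrix Representations and Port Graphs}\label{se:ports}

A \emph{port graph} is a loopless planar multigraph together with an integer $L\ge3$ and the following data. Each vertex $v$ has a set $\Sigma_v$ of \emph{states}. For each edge $e$ at $v$ and each $\sigma\in\Sigma_v$, there is a set $\adm(v,e,\sigma)\subseteq\{1,\dots,L\}$ of \emph{admissible ports}. A \emph{solution} consists of a planar embedding, a state for each vertex, and an admissible port for each end of each edge, such that every vertex is \emph{sorted}. This means that the ports of its edges are non-decreasing in clockwise order, starting from a suitable edge.

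Write $\rev\pi$ for the reverse of a word $\pi$. Reading clockwise along the top, right, bottom, and left side of a matrix with order $\pi$ gives its \emph{boundary word}
\[
\pi\,\pi\,\rev\pi\,\rev\pi .
\]
As a cyclic word, it does not change when $\pi$ is reversed.

We turn the frame of $G$ into a port graph with $L=4k$. The states of a non-trivial cluster are its orders. The admissible ports of an edge are the positions of its end-vertex in the boundary word. With fixed sides we keep only the position on the prescribed side. A trivial cluster has one state, and only port $1$ is admissible.

\begin{lemma}\label{le:ports}
In either scenario, $G$ is NodeTrix planar if and only if this port graph has a solution.
\end{lemma}
\begin{proof}
Contracting the matrices of a planar representation gives a solution. Conversely, draw the embedding of a solution and put a small matrix, with the chosen order, in place of each vertex that is a non-trivial cluster. The edges arrive in the cyclic order of their ports. They can therefore be joined to these ports without crossings, inside a thin annulus around the matrix.\qed
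\end{proof}

We subdivide every edge once, treating the new vertices like trivial clusters. The port graph is now simple. By (W2), a bound $b\ge 2$ on its branchwidth still holds. Connected components can be treated separately.

An \emph{arc} is an integer interval $[a,a']$ with $a\le a'\le a+L$. Arcs that differ by a shift of $L$ are identified, so there are $O(L^2)$ arcs. A sequence of ports $p_1,\dots,p_d$ \emph{fits} $[a,a']$ if there are integers $a\le\tilde p_1\le\dots\le\tilde p_d\le a'$ with $\tilde p_i\equiv p_i\pmod L$. The next property is immediate from the definitions.

\begin{property}\label{pr:fit}
(i)~Let $p_1,\dots,p_d$ be the ports around a vertex in clockwise order, starting anywhere. The vertex is sorted if and only if this sequence fits some arc of length $L$, and also if and only if $p_2,\dots,p_d$ fits $[p_1,p_1+L]$.
(ii)~A concatenation of sequences $P_1\cdots P_h$ fits $[a,a']$ if and only if there are $a=a_0\le\dots\le a_h=a'$ such that each $P_j$ fits $[a_{j-1},a_j]$.
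\end{property}

\section{Testing NodeTrix Planarity for Bounded Branchwidth}\label{se:algorithm}

We first treat biconnected port graphs and then add cut-vertices. We assume that admissibility can be tested in $L^{O(1)}$ time, as it can for frames.

\subsection{Biconnected Frame Graphs}\label{sse:biconnected}

Let $F$ be a simple biconnected port graph, and let $\mu$ be a non-root node of its SPQR-tree, with poles $s$ and $t$. The \emph{table} $\Tab(\mu)$ contains the tuple $(\sigma,\tau,I,J)$ if one can choose a planar embedding of $F_\mu^+$, states for its vertices, and admissible ports for the edges of $F_\mu$, such that:
\begin{itemize}
\item $s$ and $t$ have states $\sigma$ and $\tau$;
\item all other vertices are sorted; and
\item the ports of the lists of $\mu$ at $s$ and $t$ fit the arcs $I$ and $J$, respectively.
\end{itemize}

\noindent\textbf{Q-nodes.}
The table is read off the admissible sets. Suppose that the root is the edge $st$ and that $\mu$ is its child. By Property~\ref{pr:fit}(i), $F$ has a solution in which $s$ has state $\sigma$ if and only if
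\begin{equation}\label{eq:root}
(\sigma,\tau,[p,p+L],[p',p'+L])\in\Tab(\mu)
\end{equation}
for some state $\tau$ and some $p\in\adm(s,st,\sigma)$ and $p'\in\adm(t,st,\tau)$.

\smallskip\noindent\textbf{P-nodes.}
Let $I=[a,a']$ and $J=[c,c']$. A \emph{chain} for $(I,J)$ is a sequence of distinct integer points from $(a,c')$ to $(a',c)$ whose first coordinate never decreases and whose second coordinate never increases. A chain is a subset of a monotone lattice path with at most $2L$ edges, so there are $2^{O(L)}$ chains.

A \emph{cell} of a chain is either a pair $(x,y),(x',y')$ of consecutive points, called a \emph{step}, or a single point $(x,y)=(x',y')$. The arcs of the cell are $[x,x']$ and $[y',y]$.

\begin{lemma}\label{le:parallel}
For a P-node $\mu$, we have $(\sigma,\tau,I,J)\in\Tab(\mu)$ if and only if the children of $\mu$ can be assigned to cells of some chain for $(I,J)$ so that no step is used twice and the table of each child contains $(\sigma,\tau,I',J')$, where $I',J'$ are the arcs of its cell.
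\end{lemma}
\begin{proof}
An embedding of $\skel(\mu)$ is an order of the $h$ children. Their lists are concatenated in this order at $s$ and in the opposite order at $t$. If the concatenations fit $I$ and $J$, Property~\ref{pr:fit}(ii) gives $a=a_0\le\dots\le a_h=a'$ and $c'=c_0\ge\dots\ge c_h=c$ such that the lists of the $j$-th child fit $[a_{j-1},a_j]$ and $[c_j,c_{j-1}]$. The distinct points $(a_j,c_j)$ form the required chain.

Conversely, order the children by the positions of their cells along the chain, breaking ties at a single point arbitrarily. The concatenated lists then fit $I$ and $J$.\qed
\end{proof}

\noindent\textbf{S-nodes and R-nodes.}
Fix an embedding of $\skel(\mu)$. At each vertex $v$ of the skeleton, number the edges $e_1,\dots,e_d$ clockwise, with the reference edge last if $v$ is a pole. A \emph{labeling} gives each such $v$ a state and integers
\[
a_0\le a_1\le\dots\le a_d=a_0+L,\qquad 1\le a_0\le L .
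\]
We regard $a_0,\dots,a_{d-1}$ as \emph{breakpoints} placed at the angles of $v$, with $a_j$ just before $e_{j+1}$. A virtual edge $e_j$ receives the arc $[a_{j-1},a_j]$ at $v$. At a pole, the reference edge receives the arc $[a_0,a_{d-1}]$. Thus every edge of the skeleton receives a tuple of two states and two arcs.

\begin{lemma}\label{le:rigid}
For an S- or R-node $\mu$, a tuple is in $\Tab(\mu)$ if and only if the reference edge receives it in some labeling of some embedding of $\skel(\mu)$ in which each virtual edge receives a tuple from the table of its child.
\end{lemma}
\begin{proof}
The embeddings of the children are chosen independently. Around a vertex $v$ of the skeleton, the edges of $F_\mu$ appear as the concatenation of the lists of the children. By Property~\ref{pr:fit}, suitable breakpoints exist at a non-pole exactly when it is sorted. At a pole they exist exactly when the list of $\mu$ fits $[a_0,a_{d-1}]$.\qed
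\end{proof}

We search for labelings along a branch decomposition. It need not be a sphere-cut decomposition, thanks to the next lemma, and this is what allows linear time. An angle is \emph{mixed} for an edge of the decomposition if its two bounding edges lie on different sides.

\begin{lemma}\label{le:mixed}
In a plane cycle or a simple triconnected plane graph, an edge of a branch decomposition with middle set $M$ has at most $12|M|$ mixed angles.
\end{lemma}
\begin{proof}
Every face is bounded by a cycle. It therefore has an even number of mixed angles, and they lie at distinct vertices of $M$. Match them in consecutive pairs by disjoint curves inside the face. The curves form a loopless plane multigraph on $M$. Two vertices lie on at most two common faces, so at most two curves join any pair. Hence there are at most $6|M|$ curves.\qed
\end{proof}

\begin{lemma}\label{le:biconnected}
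Fix $\eps>0$. Let $F$ be a simple biconnected port graph with at most $D$ states per vertex, and let $s$ be a vertex. Given branch decompositions of width at most $b$, where $b\ge2$, for the skeletons of the S- and R-nodes, the states of $s$ that occur in solutions can be computed in $D^{\beta(b)+\eps b}\,2^{O(Lb)}\,|E(F)|$ time.
\end{lemma}
\begin{proof}
Root the SPQR-tree at an edge incident to $s$, compute the tables bottom-up, and finish with~\eqref{eq:root}.

For a P-node with $h$ children, try all tuples and all chains. Test the condition of Lemma~\ref{le:parallel} by scanning the children while maintaining all possible sets of used steps. This takes $D^2\,2^{O(L)}h$ time.

For an S- or R-node, try both embeddings. The variables of a labeling are the states and the breakpoints. Each edge of the skeleton imposes one constraint, on its two states and the breakpoints at its four angles; we include the inequalities between these breakpoints in it. Each breakpoint has at most $2L$ values and occurs only in the constraints of the two edges bounding its angle.

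Root the branch decomposition at the reference edge. For each edge of the decomposition, compute the assignments to the states of its middle set and to the breakpoints of its mixed angles that extend to satisfy all constraints below it. At the root we obtain the tuples described in Lemma~\ref{le:rigid}.

Consider an inner node with lower middle sets $M_1,M_2$ and upper middle set $M_3$. A vertex in one of these sets lies in at least two of them. Put
\begin{align*}
W&=M_1\cap M_2\cap M_3, & X&=(M_1\cap M_3)\setminus W,\\
Y&=(M_1\cap M_2)\setminus W, & Z&=(M_2\cap M_3)\setminus W .
\end{align*}
Enumerate the states of $W$ and the breakpoints at the mixed angles of the three tree edges. By Lemma~\ref{le:mixed} there are $D^{|W|}L^{O(b)}$ choices. For each choice, the merge is a Boolean product of a $D^{|X|}\times D^{|Y|}$ matrix and a $D^{|Y|}\times D^{|Z|}$ matrix.

Let $x\le y\le z$ be the sizes of $X,Y,Z$ in sorted order. Cutting the matrices into squares of side $D^x$, we compute the product in $O(D^{y+z+(\omega-2+\eps)x})$ time. Any two of $X,Y,Z$ form a middle set together with $W$. Hence $|W|+y+z\le b$ and $x\le\lfloor b/2\rfloor$, and the merge costs $D^{\beta(b)+\eps b}L^{O(b)}$. The number of merges over all skeletons is $O(|E(F)|)$.\qed
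\end{proof}

\subsection{General Frame Graphs}\label{sse:general}

At a cut-vertex, the edges of a block need not be consecutive, because other blocks may lie in its faces. We therefore describe a block by a set of ports instead of an arc. Two non-empty sets $S,S'$ of ports are \emph{compatible} if, for some arc $[a,a']$, we have $S\subseteq[a,a']$ and $S'\subseteq[a',a+L]$ modulo $L$. This relation is symmetric and is inherited by non-empty subsets. A singleton is compatible with every set, and $S$ is compatible with itself exactly when $|S|\le2$.

\begin{lemma}\label{le:cut}
A connected port graph $F$ has a solution if and only if one can choose a state for each vertex, and a non-empty set $S_{v,B}$ of ports for each block $B$ and each vertex $v$ of $B$, such that:
\begin{enumerate}
\item[(i)] each block $B$ has a solution with these states that uses only ports of $S_{v,B}$ at each $v$; and
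\item[(ii)] $S_{v,B}$ and $S_{v,B'}$ are compatible whenever $B\ne B'$ both contain $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given a solution, let $S_{v,B}$ be the set of ports used by $B$ at $v$. Then (i) holds. If the edges of $B$ and $B'$ alternated around $v$, two cycles that share only $v$ would cross there, which is impossible. So among the edges of these two blocks, those of $B$ are consecutive around $v$. Property~\ref{pr:fit} gives (ii).

For the converse we show, by induction on the number of blocks, that $F$ has a solution with the given states in which every block respects its sets. Let $v$ be a cut-vertex. Let $F_0,\dots,F_h$ be the subgraphs induced by $v$ together with one component of $F-v$. Each $F_i$ has such a solution by induction. Let $S_i$ be the set of ports it uses at $v$. Only one block of $F_i$ contains $v$, so the $S_i$ are pairwise compatible.

On the sphere, represent $v$ by the outside of a convex $L$-gon whose corners are the ports. If $|S_i|\ge2$, draw the star joining the barycenter of $S_i$ to the ports of $S_i$. Two compatible sets of size at least two are weakly separated by a chord. Their stars therefore meet only at ports, unless both stars are this chord, in which case we draw parallel copies. If $|S_i|=1$, draw a short stub at that port, avoiding the other stars.

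Thicken the stars into disjoint disks, each touching the polygon along a short segment at each of its ports. Removing a neighborhood of $v$ from the solution of $F_i$ leaves a drawing in a disk, with the edges of $v$ ending on the boundary in the cyclic order of their ports. Copy this drawing into the $i$-th thickened star, preserving orientation, so that each edge ends at its port. The result is a solution of $F$.\qed
\end{proof}

A \emph{packing} is a family of distinct, pairwise compatible sets of ports.

\begin{lemma}\label{le:packings}
There are $2^{O(L)}$ packings, and they can be listed in $2^{O(L)}$ time.
\end{lemma}
\begin{proof}
In the convex $L$-gon, the convex hulls of the members of a packing have disjoint interiors and non-crossing sides. Extend these sides to a triangulation; there are fewer than $4^L$ triangulations. The packing is now determined by $O(L)$ bits. They record which corners are members, which edges are members, which edges are sides of a hull with at least three corners, and which triangles are covered by such a hull.\qed
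\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be a flat clustered graph with $n$ vertices and clusters of size at most $k$, whose frame has branchwidth at most $b$, where $b,k\ge2$. With fixed sides and with free sides, one can test whether $G$ is NodeTrix planar, and if so compute the orders, sides, and embedding of a planar representation, in time
\begin{enumerate}
\item[(a)] $k^{O(kb)}\cdot n$, with an absolute constant in the exponent;
\item[(b)] $O(k!^{\beta(b)+\eps}\cdot n)$, for all fixed $b$ and $\eps>0$;
\item[(c)] $O(k!^{t+1+\eps}\cdot n)$ if the frame has treewidth at most $t$, for all fixed $t\ge2$ and $\eps>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $F$ be a connected component, with at least one edge, of the port graph of Section~\ref{se:ports}. Root its block structure at a vertex $r$. Each block then has a top vertex, and the \emph{child blocks} of $v$ are those with top vertex $v$. We compute bottom-up two kinds of sets of pairs $(\sigma,S)$, where $\sigma$ is a state and $S$ is a non-empty set of ports.
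\begin{itemize}
\item For a block $B$ with top vertex $v$, the set $\mathcal S_B$ contains $(\sigma,S)$ if the conditions of Lemma~\ref{le:cut} can be met for $B$ and all blocks below it, with state $\sigma$ at $v$ and $S_{v,B}=S$.
\item For a vertex $v$ with child blocks $B_1,\dots,B_h$, where $h\ge0$, the set $\mathcal U_v$ contains $(\sigma,S)$ if there are pairs $(\sigma,S_i)\in\mathcal S_{B_i}$ such that $S,S_1,\dots,S_h$ are pairwise compatible.
\end{itemize}
Singletons are compatible with all sets. So by Lemma~\ref{le:cut}, $F$ has a solution if and only if $\mathcal U_r\neq\emptyset$.

To compute $\mathcal U_v$, fix $\sigma$ and scan the child blocks, maintaining all packings $\{S_1,\dots,S_i\}$ that can arise. A set may be added if it is compatible with every member of the packing, including itself if it is already a member. By Lemma~\ref{le:packings} the total time is $k!\,2^{O(k)}(h+1)$.

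To compute $\mathcal S_B$, make $B$ a new port graph. The states of its top vertex are all pairs $(\sigma,S)$, and the states of each other vertex $v$ are the pairs in $\mathcal U_v$. In state $(\sigma,S)$ the admissible ports are $\adm(v,e,\sigma)\cap S$. Then $\mathcal S_B$ is the set of states of the top vertex that occur in solutions. If $B$ is a single edge, we compute it directly. Otherwise we apply Lemma~\ref{le:biconnected} with $D=k!\,2^{4k}$.

The skeletons have branchwidth at most $b$ by (W1), and linear total size. For (b), compute their optimal branch decompositions by (W4). The total time is $k!^{\beta(b)+\eps b}\,2^{O(kb)}n$. For fixed $b$ we have $2^{O(kb)}=O(k!^{\eps})$, so rescaling $\eps$ gives (b). For (a), use the approximation in (W4), which by (W1) gives branch decompositions of width $O(b)$. For (c), derive the branch decompositions from optimal tree decompositions by (W1). In each merge $|W|+|X|+|Y|+|Z|\le t+1$, so the naive matrix product suffices.

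To obtain a solution, retrace the computation from the top. A witness for one entry of a matrix product is found by scanning its inner index. The proofs of Lemmas~\ref{le:parallel}, \ref{le:rigid}, and~\ref{le:cut} then give the order of the edges around each vertex, within the same time bounds.\qed
\end{proof}

\begin{corollary}\label{co:dichotomy}
Let $\mathcal F$ be a minor-closed class of graphs, and consider instances whose frame, ignoring parallel edges, lies in $\mathcal F$. If $\mathcal F$ misses some planar graph, both scenarios can be solved in $k^{O(k)}\cdot n$ time. Otherwise both are NP-complete for clusters of size at most three.
\end{corollary}
\begin{proof}
A minor-closed class that misses a planar graph has bounded treewidth~\cite{rs5}, so Theorem~\ref{th:main}(a) applies. If $\mathcal F$ contains all planar graphs, the hardness results of~\cite{dlprt} and~\cite{bdg} apply.\qed
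\end{proof}

\section{The Dependence on the Cluster Size}\label{se:equivalence}

A \emph{planar formula} consists of a simple planar graph $P$, disjoint sets of Boolean variables attached to the vertices of $P$, and a CNF formula on these variables. Every clause must take its variables from one vertex or from two adjacent vertices. We write $w$ for the maximum number of variables at a vertex and $N$ for the total size.

Fix $b\ge2$. Let $\gamma_{\rm sat}(b)$ be the infimum of all $\gamma\ge0$ such that planar formulas with $P$ of branchwidth at most $b$ can be decided in $2^{\gamma w}N^{O(1)}$ time. Let $\gamma_{\rm fix}(b)$ and $\gamma_{\rm free}(b)$ be the infima of all $\gamma\ge0$ such that NodeTrix planarity on frames of branchwidth at most $b$ can be decided in $k!^{\gamma}n^{O(1)}$ time, with fixed and with free sides. The degrees of the polynomials may depend on $b$ and $\gamma$.

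\begin{theorem}\label{th:equivalence}
For every $b\ge2$,
\[
\gamma_{\rm fix}(b)=\gamma_{\rm free}(b)=\gamma_{\rm sat}(b)\le\beta(b).
\]
\end{theorem}

Both directions use the following way of splitting vertices. Let $P$ be a simple biconnected plane graph with a branch decomposition $T$ as in (W3). For a vertex $v$, let $T_v$ be the smallest subtree of $T$ containing the edges at $v$. The \emph{expansion} $P^T$ has a \emph{copy} $(v,x)$ of $v$ for each node $x$ of $T_v$. It has an edge $(v,x)(v,y)$ for each edge $xy$ of $T_v$, and a \emph{leaf edge} $(u,x)(v,x)$ for each leaf $x=uv$ of $T$.

\begin{lemma}\label{le:expansion}
If $T$ has width at most $b$, then $P^T$ is planar and biconnected, has maximum degree at most three, and has branchwidth at most $b$.
\end{lemma}
\begin{proof}
Each edge of $T_v$ splits the edges around $v$ into two intervals. Hence $T_v$ can be drawn in a small disk in place of $v$, and $P^T$ is planar. The degree bound is clear.

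Delete a copy of $v$. The copies of the other vertices remain connected, since $P-v$ is connected. Each remaining piece of $T_v$ is joined to them by a leaf edge. So $P^T$ is biconnected.

Finally, for each edge $xy$ of $T$ and each $v$ in its middle set, subdivide $xy$ and attach the edge $(v,x)(v,y)$ there as a new leaf. This gives a branch decomposition of $P^T$. The middle set of a piece of $xy$ contains at most one copy of each vertex in the old middle set, and nothing else. The middle sets at the new leaves have size at most two.\qed
\end{proof}

\subsection{From Clustered Graphs to Formulas}

\begin{lemma}\label{le:to-sat}
In either scenario, a flat clustered graph whose frame has branchwidth at most $b$ can be transformed, in $2^{O(k)}n^{O(1)}$ time, into an equivalent planar formula of branchwidth at most $b$ with $w\le k\log k+O(k)$.
\end{lemma}
\begin{proof}
We write the conditions of Section~\ref{se:algorithm} as constraints. Each vertex of $P$ will be a copy of a vertex $v$ of the port graph, and will hold a state of $v$ and a \emph{tag} of $O(k)$ bits. Adjacent copies of the same vertex must hold the same state. Within a block $B$, the tag of each copy of $v$ includes a set $S_{v,B}$, on which adjacent copies of $v$ in $B$ must agree.

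Each node of the SPQR-tree of $B$ contributes a \emph{module}. The modules of a parent and a child share exactly one edge of $P$, joining copies of the poles of the child. The tags of these two copies include arcs $I$ and $J$.

\smallskip\noindent\textbf{Q-node.}
The module is the shared edge. Each of its ends holds a port that is admissible, belongs to $S_{v,B}$, and fits the arc of that end. At the root, the arcs are instead determined by the ports as in~\eqref{eq:root}. A block with a single edge is treated in the same way, without arcs.

\smallskip\noindent\textbf{P-node.}
The module consists of paths $s_0\cdots s_h$ and $t_0\cdots t_h$ of copies of the poles, and of the edges $s_jt_j$. The edge $s_0t_0$ is shared with the parent, and $s_jt_j$ with the $j$-th child. Each $s_j$ holds a chain, the cell of the $j$-th child (if $j\ge1$), and the set of steps used by the first $j$ children.

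On $s_0t_0$ we require a chain for $(I,J)$ and an empty set of used steps. On $s_jt_j$ we require that the arcs are those of the cell. On $s_{j-1}s_j$ we require that the chains are equal, that the set is updated correctly, and that no step is reused. This expresses Lemma~\ref{le:parallel}.

\smallskip\noindent\textbf{S-node or R-node.}
The module is an expansion of the skeleton, and its leaf edges are the shared edges. All copies hold one bit that selects the embedding, and adjacent copies agree on it. The breakpoint at the angle of $v$ between $e$ and $e'$ is held by the copies $(v,x)$ with $x$ on the path of $T$ from $e$ to $e'$, and adjacent copies agree on it. By (W3), a copy holds at most three breakpoints. At each end of a leaf edge, the two breakpoints must satisfy their inequality and define the arc of that end. This expresses Lemma~\ref{le:rigid}.

\smallskip\noindent\textbf{Cut-vertex.}
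If $v$ lies in blocks $B_0,\dots,B_h$, add a path of $h+1$ copies of $v$, and join the $i$-th one to a copy of $v$ in $B_i$. The $i$-th copy holds $S_{v,B_i}$ and the packing $\{S_{v,B_0},\dots,S_{v,B_i}\}$, which takes $O(k)$ bits by Lemma~\ref{le:packings}. The joining edge checks the set. The edges of the path check that each new set is compatible with all earlier ones and that the packing is updated correctly. This expresses Lemma~\ref{le:cut}(ii).

\smallskip
By induction on the SPQR-tree, the modules in the subtree of $\mu$ can be satisfied with values $(\sigma,\tau,I,J)$ on the top edge exactly when this tuple is in $\Tab(\mu)$, with ports restricted to the sets $S_{v,B}$. By~\eqref{eq:root} and Lemma~\ref{le:cut}, the whole system is satisfiable exactly when the port graph has a solution. The graph $P$ is planar and has branchwidth at most $b$, by Lemma~\ref{le:expansion} and (W2).

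Encode an order by the positions of its at most $k$ elements, each in $\lceil\log k\rceil$ bits. The validity of an order and the equality of two orders need $k^{O(1)}$ clauses. Every other constraint involves only two tags, or one tag and the position of one element. It needs $2^{O(k)}$ clauses, one for each forbidden assignment.\qed
\end{proof}

\subsection{From Formulas to Order Networks}

An \emph{order network} is a biconnected planar loopless multigraph $H$ of maximum degree at most three, with the following data. Each vertex $v$ has a finite set $X_v$. Each edge $e=uv$ has a finite set $Y_e$ with injections into $X_u$ and into $X_v$; we say that $e$ \emph{identifies} the two images. The network is \emph{satisfiable} if the sets $X_v$ can be linearly ordered so that, for every edge $e$, its two ends induce the same order on $Y_e$. We write $[x<y]$ for the truth value of $x<y$.

\begin{lemma}\label{le:to-network}
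A planar formula of branchwidth at most $b$ can be transformed in polynomial time into an equivalent order network of branchwidth at most $b$ in which every set $X_v$ has at most $(1+o(1))\,w/\log w$ elements, as $w\to\infty$.
\end{lemma}
\begin{proof}
We first make $P$ biconnected. Add isolated vertices if there are fewer than three vertices, and connect the components by bridges. While there is a cut-vertex $c$, join two neighbors $u,u'$ of $c$ that lie in different components of $P-c$. This amounts to gluing two parts of $P$ to a triangle along $cu$ and $cu'$, so (W2) applies. Assign every clause to an edge of $P$ whose ends contain its variables.

We may assume $w\ge4$. Let $r=\max\{1,\lceil\log w-2\log\log w\rceil\}$ and $q=2^r$. Divide the variables of a vertex $v$ of $P$ into $\lceil w/r\rceil$ groups of at most $r$ variables, and represent each group by a \emph{token}. Let $X_v$ consist of these tokens and of \emph{separators} $s_0,\dots,s_q$. We will force $s_0<\dots<s_q$ and $s_0<x<s_q$ for every token $x$. The \emph{value} of $x$ is then the number $a$ with $s_{a-1}<x<s_a$, and it encodes an assignment to its group. Note that $|X_v|=(1+o(1))\,w/\log w$.

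Take an expansion $P^T$. Give every copy of $v$ the set $X_v$, and let each edge between copies of $v$ identify the whole set. Replace the leaf edge of each edge $uv$ of $P$ by a \emph{ladder}. It has two paths, the \emph{rails}, starting at the ends of the leaf edge. The vertices on the rail of $u$ have the set $X_u$ and at most four auxiliary elements, and likewise for $v$. A rail edge identifies all elements common to its ends.

The ladder also has two kinds of \emph{tests}. A \emph{rung} is an edge between the rails. A \emph{comparison} $[x<y]=[x'<y']$ is a second edge between two consecutive vertices of one rail that have the same set. It identifies $(x,y)$ at one end with $(x',y')$ at the other. The rail edge makes the two orders equal, so the comparison enforces the stated equality. We append the following tests in sequence, each on new rail vertices.

\begin{enumerate}
\item On both rails, comparisons equate each $[s_{a-1}<s_a]$, and $[s_0<x]$ and $[x<s_q]$ for each token $x$, with $[s_0<s_q]$.

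\item Each clause $\lambda_1\vee\dots\vee\lambda_\ell$ assigned to $uv$ gets new elements $z_0,\dots,z_\ell$ and is checked in $\ell$ phases. In phase $j$, all new vertices of both rails contain $z_0,z_{j-1},z_j$, and the phase starts with a rung that identifies these elements. Let $x$ be the token containing the variable of $\lambda_j$. For each value $a$ of $x$ that falsifies $\lambda_j$, we append four vertices to the rail of $x$. They contain a new element $y$ and carry the two comparisons
\begin{equation}\label{eq:literal}
[z_j<y]=[s_{a-1}<x],\qquad [y<z_{j-1}]=[x<s_a].
\end{equation}
Phase $\ell$ ends with the comparison $[z_0<z_\ell]=[s_0<s_q]$.

\item A last rung identifies $(s_0,s_q)$ on one rail with $(s_0,s_q)$ on the other.
\end{enumerate}

A ladder arises from an edge by subdividing and doubling edges. By Lemma~\ref{le:expansion} and (W2), the result is an order network of branchwidth at most $b$.

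Suppose that the network is satisfied. The last rungs make $[s_0<s_q]$ the same everywhere. Reversing all orders if necessary, we may assume that it is true. By the first group of tests, the tokens define a truth assignment. If $\lambda_j$ is false, then \eqref{eq:literal} gives $z_j<y<z_{j-1}$ in phase $j$. If all literals of a clause were false, induction on $j$ would give $z_j<z_0$ in phase $j$. This contradicts the last comparison of phase $\ell$. So the formula is satisfied.

Conversely, take a satisfying assignment. Order each $X_v$ so that it encodes this assignment, and put the auxiliary elements after $X_v$. For each clause choose a true literal $\lambda_i$, and use the restrictions of the order
\[
z_{i-1}<\dots<z_0<z_\ell<\dots<z_i .
\]
Then $z_0<z_\ell$, and $z_j<z_{j-1}$ for every $j\ne i$. It remains to place $y$ in~\eqref{eq:literal}. If $x$ has value $a$, then $j\ne i$, and we put $y$ between $z_j$ and $z_{j-1}$. If its value is smaller, we put $y$ before both. If it is larger, we put $y$ after both.\qed
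\end{proof}

\subsection{From Order Networks to Clustered Graphs}

One construction serves for both scenarios.

\begin{lemma}\label{le:to-nodetrix}
Let $H$ be an order network of branchwidth at most $b$ whose sets $X_v$ have size at most $\kappa$. One can construct in polynomial time a flat clustered graph $G$ with a side assignment $\Phi$, with clusters of size at most $\kappa+5$ and a frame of branchwidth at most $b$, such that:
\begin{enumerate}
\item[(i)] if $H$ is satisfiable, then $G$ is NodeTrix planar with side assignment $\Phi$;
\item[(ii)] if $G$ is NodeTrix planar with free sides, then $H$ is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed $H$ in the plane and give it a strongly connected orientation, which exists because $H$ has no bridge. Each vertex has at most two outgoing and at most two incoming edges, and degree at most three. We can therefore assign its edges to distinct sides of a square, respecting their clockwise order, with outgoing edges on the top or right and incoming edges on the bottom or left. A side without an edge is \emph{idle}. Every vertex has an idle side.

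\smallskip\noindent\textbf{Construction.}
For each vertex $v$ create a cluster $C_v=X_v\cup\{0,1,2,3,4\}$. The five new elements are its \emph{guards}. For each edge $e$ create a \emph{connector}, the cluster $C_e=Y_e\cup\{\bot,\top\}$.

For each end $v$ of $e$, add a \emph{bundle} of edges between $C_v$ and $C_e$. It joins the guards $1$ and $3$ to $\top$, the guards $2$ and $4$ to $\bot$, and each $y\in Y_e$ to its image in $X_v$. We name the edges of the bundle $1,2,3,4$ and $y$, accordingly. At $C_v$ the bundle uses the side of $e$. At $C_e$, the bundle from the tail of $e$ has edge $4$ on the right, edge $1$ on the left, and the others on the bottom. The bundle from the head has edge $4$ on the right, edge $1$ on the left, and the others on the top.

A \emph{plug} on a set $U\subseteq C_v$ is a new trivial cluster adjacent to all elements of $U$. We give $C_v$ the following plugs:
\begin{itemize}
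\item on each of the four sides, a plug on $\{0,1\}$;
\item two plugs on $\{4,0\}$, one attached to $4$ on the top and $0$ on the right, the other to $0$ on the bottom and $4$ on the left;
\item on each idle side, three plugs on $\{1,2\}$, on $\{2,3\}\cup X_v$, and on $\{3,4\}$.
\end{itemize}
The plugs and bundles at $C_v$ are its \emph{groups}. If $C_v$ has an order $0\,1\,2\,\pi_v\,3\,4$, with $\pi_v$ an order of $X_v$, then the groups follow one another around the matrix in a cyclic order that does not depend on $\pi_v$.

For each plug of $C_v$, let $e=vu$ be the edge of $H$ whose bundle is the next one clockwise. Add a \emph{tether} from the plug to $C_u$. It ends on the side of $e$ at $C_u$, at guard $4$ if this side is the top or right, and at guard $1$ otherwise.

The frame $F$ arises from $H$ by replacing each edge with several paths of length two, through its connector and through plugs, and then multiplying edges. By (W2) it has branchwidth at most $b$.

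\smallskip\noindent\textbf{Proof of (i).}
Let the orders $\pi_v$ satisfy $H$, and let $\pi_e$ be the order they induce on $Y_e$. Give $C_v$ the order $0\,1\,2\,\pi_v\,3\,4$ and $C_e$ the order $\bot\,\pi_e\,\top$.

Draw the paths that replace an edge $e=vu$ alongside $e$. Clockwise around $v$, we place first the paths through the plugs of $C_v$, then the path through $C_e$, and then the paths through the plugs of $C_u$. This rule is symmetric in $u$ and $v$. Order the edges of each group by their ports at $C_v$. The tethers arriving along $e$ come right after the bundle of $e$ and use its last port. So $C_v$ is sorted.

At $C_e$, the bundle from the head arrives in the clockwise order $1,2,\pi_e,3,4$, and the bundle from the tail in the order $4,3,\rev{\pi_e},2,1$. They attach to
\[
\underbrace{\top}_{\rm left}\ \underbrace{\bot\,\pi_e\,\top}_{\rm top}\ \underbrace{\bot}_{\rm right}
\qquad\text{and}\qquad
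\underbrace{\bot}_{\rm right}\ \underbrace{\top\,\rev{\pi_e}\,\bot}_{\rm bottom}\ \underbrace{\top}_{\rm left},
\]
respectively. So $C_e$ is sorted too, and Lemma~\ref{le:ports} gives (i).

\smallskip\noindent\textbf{Proof of (ii).}
Take a solution for free sides. Let $z$ be a plug of $C_v$, or the connector of an edge at $v$. The graph $F-\{v,z\}$ is connected: $H-v$ is connected, and every remaining plug or connector has a neighbor in $H-v$. Hence $F-\{v,z\}$ lies in a single face of the parallel edges between $v$ and $z$. It follows that these edges form an interval around $v$ and an interval around $z$, in opposite orders. The \emph{span} of an interval of edges is the arc from the port of its first edge to the port of its last. Spans of disjoint intervals overlap at most in their ends.

We count as follows. Mark $c\ge2$ elements of a cluster, and let $g_1,\dots,g_c$ be their order in the matrix. Their occurrences cut the cyclic boundary word into $4c$ \emph{gaps}. One gap has $g_1$ at both ends, and one has $g_c$ at both ends. The other $4c-2$ gaps have different letters at their ends, and we call them \emph{changes}. There are four changes for each pair $g_ig_{i+1}$, and two for the pair $g_cg_1$. A span containing $j$ different marked letters contains at least $j-1$ changes.

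\emph{The cluster $C_v$.}
Mark the five guards, so that there are $18$ changes. A plug needs at least one change and a bundle at least three. Together the groups need $4+2+4\cdot3=18$. So each group has exactly the minimum number, and every change lies in the span of some group.

There is an idle side, so the plugs show that each of $01$, $12$, $23$, $34$, $40$ is the pair of a change. These are therefore all the pairs. The three changes of a bundle form a path through $1,2,3,4$, so they are $12$, $23$, $34$. Thus each of $01$, $12$, $23$, $34$ has four changes, and $40$ is the pair $g_cg_1$. Reversing the order of $C_v$ if necessary, the guards appear as $0,1,2,3,4$.

Now consider a plug on $\{2,3\}\cup X_v$. Its span contains a change $23$. The two neighboring gaps are changes and belong to other spans. So the span is exactly this change, and all of $X_v$ lies between $2$ and $3$. The order of $C_v$ is therefore $0\,1\,2\,\pi_v\,3\,4$ for an order $\pi_v$ of $X_v$.

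Similarly, the span of a bundle reads $1\,2\,\pi_v\,3\,4$ in one of the two directions, possibly with the letter $4$ doubled. Up to reversal, the edges of the bundle of $e$ therefore appear in the order
\begin{equation}\label{eq:bundle}
1,\ 2,\ \pi_v|_{Y_e},\ 3,\ 4 .
\end{equation}

\emph{The connector $C_e$.}
Let $e=uv$. Mark $\bot$ and $\top$, so that there are six changes. By~\eqref{eq:bundle}, each of the two bundles meets the marked letters in the order $\top\bot\top\bot$, up to reversal. So each bundle contains three consecutive changes. Its \emph{middle part}, from edge $2$ to edge $3$, contains exactly the second of them. The changes of the two middle parts are thus opposite among the six.

Reversing it if necessary, write the order of $C_e$ as $A\bot B\top C$. The cyclic boundary word is
\[
\bot\ \underset{1}{B}\ \top\ \underset{2}{CA}\ \bot\ \underset{3}{B}\ \top\ C\rev C\ \top\ \underset{4}{\rev B}\ \bot\ \underset{5}{\rev A\,\rev C}\ \top\ \underset{6}{\rev B}\ \bot\ \rev A A ,
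\]
with the changes numbered. If the middle parts contain changes $2$ and $5$, their spans are exactly these changes. Both read $\rev A\,\rev C$ from $\bot$ to $\top$.

Otherwise they contain changes $1$ and $4$, or $3$ and $6$. One span can then extend only over the gap $\rev AA$, and the other only over the gap $C\rev C$. Each element of $Y_e$ occurs in both spans, so it belongs to $B$. Both changes read $B$ from $\bot$ to $\top$.

In every case, the two bundles list $Y_e$ in the same order from edge $2$ to edge $3$. By~\eqref{eq:bundle} we get $\pi_u|_{Y_e}=\pi_v|_{Y_e}$, so the orders $\pi_v$ satisfy $H$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{th:equivalence}]
Lemma~\ref{le:to-sat} produces formulas with $w\le(1+o(1))\log k!$ and $N=k!^{o(1)}n^{O(1)}$. Hence $\gamma_{\rm fix}(b)$ and $\gamma_{\rm free}(b)$ are at most $\gamma_{\rm sat}(b)$.

Lemmas~\ref{le:to-network} and~\ref{le:to-nodetrix} turn a planar formula into a clustered graph with $n=N^{O(1)}$ and $k\le(1+o(1))\,w/\log w$. So $k!\le k^k\le2^{(1+o(1))w}$. A representation with fixed sides is also one with free sides, so this instance is equivalent to the formula in both scenarios. Hence $\gamma_{\rm sat}(b)$ is at most $\gamma_{\rm fix}(b)$ and at most $\gamma_{\rm free}(b)$.

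The upper bound is Theorem~\ref{th:main}(b).\qed
\end{proof}

Write $\gamma(b)$ for the common value. The treewidth of a formula is that of the graph in which two variables are adjacent if they share a clause.

\begin{corollary}\label{co:sat}
Let $b\ge2$.
\begin{enumerate}
\item[(a)] $\gamma(b)=0$ if and only if, for every $\eps>0$, CNF formulas of size $N$ given with a tree decomposition of width $t$ can be decided in $2^{\eps t}N^{O(1)}$ time.
\item[(b)] For every $\eps>0$, CNF formulas with $\nu$ variables and size $N$ can be decided in $2^{(\gamma(b)/b+\eps)\nu}N^{O(1)}$ time.
\item[(c)] With unbounded cluster size, both scenarios are NP-hard on partial 2-trees.
\end{enumerate}
\end{corollary}
\begin{proof}
(a)~Given a tree decomposition, let $P$ be its tree. Give each node private copies of the variables in its bag, and add equality clauses along the edges. This is a planar formula with $w\le t+1$ and branchwidth at most two. Conversely, by (W1) and (W4), a planar formula of branchwidth at most $b$ has a tree decomposition of width less than $3bw/2$ that can be found in polynomial time.

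(b)~Split the variables evenly into $b$ parts. Let $P$ be the grid with $b$ rows and one column per clause, which has branchwidth at most $b$. Each vertex of row $i$ holds a copy of the $i$-th part, and equality clauses tie the copies together. In the column of a clause, the vertex of row $i$ also holds a variable $a_i$. Add the clauses $\neg a_i\vee a_{i-1}\vee C_i$ and the clause $a_b$, where $a_0$ is false and $C_i$ consists of the literals from part $i$. Then $w\le\lceil\nu/b\rceil+1$.

(c)~Every CNF formula is a planar formula on a single vertex, and the reductions of Lemmas~\ref{le:to-network} and~\ref{le:to-nodetrix} take polynomial time.\qed
\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

With fixed or free sides, NodeTrix planarity can be tested in linear time whenever the cluster size and the branchwidth of the frame are bounded. Unless P${}={}$NP, neither bound can be dropped. For each $b\ge2$ the two scenarios have the same optimal exponent $\gamma(b)$, and it coincides with that of a satisfiability problem with no geometry beyond the planarity of its underlying graph. We have proved $\gamma(b)\le\beta(b)$, but we have not determined the value of $\gamma(b)$. The following questions remain.

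\begin{enumerate}
\item Is $\gamma(2)<\omega$? Is it zero? By Corollary~\ref{co:sat}(a), the second question asks whether SAT can be solved in time subexponential in the treewidth, up to a polynomial factor. We do not know whether the recently announced algorithms for 3-SAT extend to this parameter.

\item The reduction of Lemma~\ref{le:to-sat} loses a polynomial factor in $n$. Does Theorem~\ref{th:equivalence} remain true when the running times are required to be linear in the input size?

\item Without subdividing edges, the instances of Lemma~\ref{le:to-nodetrix} have frames with long cycles. What is the dependence on $k$ when the frame is a forest with parallel edges?
\end{enumerate}

\end{document}
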